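\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\dive{\mathrm{div}\,}
\def\real{\mathbb{R}}
\def\nat{\mathbb{N}}
\def\io{\int_{\Omega}}
\def\iy{\int_Y}
\def\dt{\delta_\tau}
\def\rel{\mathfrak{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Degenerate two-phase porous media flow\\ with rate-independent hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
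We consider immiscible incompressible two-phase flow in a porous medium, as well as the Richards equation. The saturation is a Preisach operator of the capillary pressure, and the mobilities depend on the saturation or on the whole Preisach memory. We prove that global weak solutions exist in every space dimension, without dynamic capillarity or any other regularization, and without convexity assumptions on the hysteresis branches. The mobilities may vanish. Gravity, discontinuous material properties, play-type hysteresis, and residual trapping are admitted. The hysteresis law holds pointwise, for almost every pore. The proof uses a cut-off and a family of dissipation inequalities indexed by the nondecreasing functions of the pressure.
\end{abstract}

\section*{Introduction}

The analysis of filtration with hysteresis between the capillary pressure and the saturation goes back to Bagagiolo and Visintin \cite{bv1,bv2}. Hysteresis arises because a pore fills at one pressure and empties at another. It governs the redistribution of water in soils and the residual trapping of oil and gas, see \cite{land,mua,survey}. The usual descriptions are rate-independent laws of Preisach type \cite{mua,vis} or of play type \cite{bh}. Since the permeabilities depend on the saturation, hysteresis also enters the leading coefficients of the equations. The question studied here is whether the resulting systems have solutions.

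Without hysteresis, the answer has been known since the 1980s, see \cite{al,alv} for the Richards equation and \cite{ad,kl} for two-phase flow. That theory relies on the Kirchhoff transform and on the global pressure, which both require the mobilities to be functions of the current capillary pressure. With hysteresis, the saturation depends on past extrema of the pressure. These are not controlled by the energy estimate: a pressure peak of vanishing duration disappears in the limit, but may leave a permanent trace in the permeability. The $L^1$-contraction property is lost as well \cite{inst}.

Most existence results therefore concern regularized laws. A rate-dependent correction or a smoothing in time is used in \cite{bv1,bv2}. For play-type hysteresis, a dynamic capillary term is added in \cite{lrs,sch12} for the Richards equation and in \cite{koch} for two phases. Mitra \cite{mitra} treats an extended play-type model in the same way, and leaves the existence of the unregularized limit open. The unregularized play-type problem with constant permeability was solved by Schweizer \cite{sch07}.

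The closest results are those of Gavioli and Krej\v c\'{\i} \cite{gk2,gk3}, based on their convexification method \cite{gk1}. They prove existence with saturation-dependent permeability and no regularization. They consider one mobile phase, a permeability bounded away from zero, a convexifiable Preisach operator with positive density, and initial pressures in $W^{2,\infty}$ subject to compatibility conditions. They also discuss earlier work of El Behi-Gornostaeva, in which the saturation has an additional linear term. To our knowledge, existence has remained open for general Preisach operators and for the play-type law with variable permeability, already for one phase. We know of no general existence theorem for two phases with unregularized hysteresis and saturation-dependent mobilities.

Theorem~\ref{t1} below gives existence in all these cases. The mobilities may degenerate and may have their own hysteresis, the material data are only measurable in space, and the initial pressure is only integrable. The distribution of the thresholds is only required to have no atoms, apart from conditions at the two ends of the pressure range. In the standard degenerate models, these conditions say that the main wetting and drying curves meet where a mobility vanishes. Our solutions are less regular in time than those of \cite{gk2,gk3}, our boundary conditions are of mixed rather than Robin type, and we do not address uniqueness.

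The starting point is an estimate of Krej\v c\'{\i}, Rocca, and Sprekels \cite[Section 4.4]{krs} for a freezing model without hysteresis. They cut off the degenerate terms and test the mass balance by a whole family of increasing functions of the pressure. For each member of the family, the inclusion for the phase fraction turns the term containing the phase rate into a dissipation. A Moser iteration over the family then removes the cut-off. We regard the state of each pore as a phase variable and obtain one dissipation inequality for each nondecreasing function. Related inequalities appear in \cite{hilp}, and they give pressure bounds in \cite{gk2,gk3}. For two phases we have no pressure bound, and we use the family for compactness instead. To each truncation of the pressure we assign a defect, which measures how far from their thresholds the limit pores switch. The inequalities show that the defect increases as the truncation is relaxed, while the energy balance shows that it tends to zero. Hence all defects vanish.

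Several other ingredients are borrowed. The description of a relay by a confinement condition and a dissipation inequality is due to Visintin \cite{vis}, and time translations are estimated as by Alt and Luckhaus \cite{al}. To pass to the limit in the energy balance before the mobilities are known to converge, we combine a div-curl argument with the decomposition lemma of \cite{fmp}.

Section~\ref{mod} introduces the model and the dissipation inequalities. The hypotheses and results are in Section~\ref{mat}. In Section~\ref{cut} we solve a time-discrete system with a cut-off parameter $R$, and in Section~\ref{apr} we estimate its solutions. The limit $R\to\infty$ is carried out in Section~\ref{proo}, and further regularity is derived in Section~\ref{reg}.

\section{The model}\label{mod}

A rigid porous body occupies a domain $\Omega\subset\real^d$, $d\ge1$. Its pores contain a wetting fluid (index 1) and a nonwetting fluid (index 2). At each point, the pores are labeled by $y\in Y=(0,1)$, and Lebesgue measure on $Y$ represents relative pore volume. We put $\Omega_t=\Omega\times(0,t)$ and $z^\pm=\max\{\pm z,0\}$. The variables are
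\begin{description}
\item $p_i(x,t)$ ... pressure of fluid $i$;
\item $u=p_1-p_2$ ... capillary pressure, with the sign for which wetting increases $u$;
\item $\chi(x,y,t)\in\{0,1\}$ ... state of the pore $y$, equal to $1$ if it holds the wetting fluid;
\item $s=\iy\chi\dd y$ ... saturation;
\item $\xi_i(x,t)$ ... volume flux of fluid $i$.
\end{description}

\subsection{Mass balance}

Let $\phi(x)$ be the porosity, $K(x)$ the permeability tensor, and $g_i\in\real^d$ the gravity force on fluid $i$. With $\sigma_1=1$ and $\sigma_2=-1$, conservation of mass and Darcy's law give
\begin{equation}\label{e1}
\sigma_i\phi s_t+\dive\xi_i=0,\qquad \xi_i=-\lambda_iK(\nabla p_i-g_i),\qquad i=1,\dots,N.
\end{equation}
Two-phase flow is the case $N=2$. The Richards equation is the case $N=1$, in which we set $p_2\equiv0$. Sums over $i$ always run from $1$ to $N$. The mobilities have the form
\begin{equation}\label{e2}
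\lambda_i(x,t)=\Lambda_i\big(x,\chi(x,\cdot,t)\big),
\end{equation}
with $\Lambda_i$ defined on $\Omega\times X$, where $X\subset L^1(Y)$ is the set of functions with values in $\{0,1\}$. The standard choice is $\Lambda_i=k_i(s)$. The general form also allows for hysteresis between the mobilities and the saturation.

\subsection{Capillary hysteresis}

Each pore has thresholds $\alpha(x,y)\le\beta(x,y)$. It fills when $u$ exceeds $\beta$, and it empties when $u$ falls below $\alpha$. We call it \emph{reversible} if $\alpha=\beta$, and \emph{trapping} if $\beta=\infty$. A state $\chi\in\{0,1\}$ is \emph{compatible} with $\ell\in\real$ if $\chi=1$ in the case $\ell>\beta$, and $\chi=0$ in the case $\ell<\alpha$.

The pressure need not be continuous in time, for example under the play-type law. We therefore state the switching rule for measurable inputs; see \cite{kla} for such an extension of the play operator. For fixed $(x,y)$, a measurable $u:(0,T)\to[-\infty,\infty]$, and $\chi^0\in\{0,1\}$, we write
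\begin{equation}\label{e3}
\chi=\rel[u,\chi^0]
\end{equation}
if the following conditions hold, where only (R1) is required of reversible pores.
\begin{itemize}
\item[(R1)] $\chi(t)\in\{0,1\}$, $\chi=1$ a.\,e.\ on $\{u>\beta\}$, and $\chi=0$ a.\,e.\ on $\{u<\alpha\}$.
\item[(R2)] $\chi$ is left-continuous on $[0,T]$, has finitely many jumps, and $\chi(0)=\chi^0$.
\item[(R3)] If $\chi$ jumps up at $t$, then $\{u>\beta\}\cap(t,t+\ve)$ has positive measure for every $\ve>0$. If it jumps down at $t$, the same is true of $\{u<\alpha\}\cap(t,t+\ve)$.
\end{itemize}
For $\alpha<\beta$, these conditions determine $\chi$. Indeed, let two outputs agree on $[0,t]$, with value $0$ at $t$, say. If one of them stays at $0$ on $(t,t+\ve)$, then $u\le\beta$ a.\,e.\ there, so the other cannot jump at $t$. For continuous $u$, the output is the classical delayed relay, and $s=\iy\chi\dd y$ is the classical Preisach operator.

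\subsection{Dissipation inequalities}

For a nondecreasing function $f:\real\to\real$ we define
\begin{equation}\label{psi}
\Psi_f(z)=f(\beta)z^+-f(\alpha)z^-=f(\alpha)z+\big(f(\beta)-f(\alpha)\big)z^+.
\end{equation}
This expression is convex and subadditive in $z$, and linear in $f$. In a trapping pore, all states considered below are nonincreasing in time. There $\Psi_f$ is only evaluated at $z\le0$, and \emph{every term or condition containing $f(\beta)$ is to be omitted}.

Suppose that $\chi\in[0,1]$ and $w\in\real$ satisfy the confinement conditions
\begin{equation}\label{conf}
(1-\chi)\big(f(\beta)-w\big)\ge0,\qquad \chi\big(w-f(\alpha)\big)\ge0.
\end{equation}
If $\chi+z\in[0,1]$, then $z>0$ implies $\chi<1$, and $z<0$ implies $\chi>0$. Hence
\begin{equation}\label{def}
\Psi_f(z)-wz=|f(\beta)-w|\,z^++|w-f(\alpha)|\,z^-\ge0.
\end{equation}
The time-discrete switching rule is given by the function
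$$
r(\ell,\chi)=1\ \text{ if }\ell>\beta,\qquad r(\ell,\chi)=0\ \text{ if }\ell<\alpha,\qquad r(\ell,\chi)=\chi\ \text{ otherwise}.
$$

\begin{lemma}\label{l1}
Let $u^0,u^1,\dots$ be real numbers, let $\chi^0$ be compatible with $u^0$, and put $\chi^j=r(u^j,\chi^{j-1})$. Then for every nondecreasing $f$ and all $0\le k\le l$,
\begin{equation}\label{key}
f(u^k)(\chi^l-\chi^k)\le\Psi_f(\chi^l-\chi^k)\le\sum_{j=k+1}^lf(u^j)(\chi^j-\chi^{j-1}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi^k$ is compatible with $u^k$, the pair $(\chi^k,f(u^k))$ satisfies \eqref{conf}. The first inequality is thus \eqref{def}. An upward step requires $u^j>\beta$ and a downward step requires $u^j<\alpha$, so that $\Psi_f(\chi^j-\chi^{j-1})\le f(u^j)(\chi^j-\chi^{j-1})$. Subadditivity gives the second inequality.
\end{proof}

\section{The mathematical problem}\label{mat}

We study \eqref{e1}--\eqref{e3} with a given initial memory $\chi^0$ and the boundary conditions
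\begin{align}
&p_i=p_i^*\ \text{ on }\Gamma_D,\qquad \xi_i\cdot n=0\ \text{ on }\partial\Omega\setminus(\Gamma_D\cup\Gamma_S),\label{b1}\\
&p_1\le p_1^*,\quad \xi_1\cdot n\ge0,\quad (p_1-p_1^*)\,\xi_1\cdot n=0\ \text{ on }\Gamma_S.\label{b2}
\end{align}
The seepage face $\Gamma_S$ is only present for $N=1$, and may be empty. We put $u^*=p_1^*-p_2^*$, with $p_2^*\equiv0$ if $N=1$, and $V=\{\eta\in W^{1,2}(\Omega):\eta=0\text{ on }\Gamma_D\}$.

Let $\mathcal X_{\ge\ell}$ be the set of all $(x,\chi)\in\Omega\times X$ for which there is a real $\ell'\ge\ell$ such that $\chi(y)$ is compatible with $\ell'$ for a.\,e.\ $y$. The set $\mathcal X_{\le\ell}$ is defined in the same way with $\ell'\le\ell$.

\begin{hypothesis}\label{h1}
Let $T>0$, $N\in\{1,2\}$, and $-\infty\le a<b\le\infty$ be given.
\begin{itemize}
\item[(i)] $\Omega$ is a bounded connected Lipschitz domain. The sets $\Gamma_D,\Gamma_S\subset\partial\Omega$ are measurable and disjoint, $\Gamma_D$ has positive surface measure, and $\Gamma_S=\emptyset$ if $N=2$.
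\item[(ii)] $\phi$ and $K$ are bounded and measurable, $\inf\phi>0$, and $K$ is symmetric and uniformly positive definite.
\item[(iii)] $\alpha\le\beta$ are measurable on $\Omega\times Y$, with $\alpha\in(a,b)$ and $\beta\in(a,b)\cup\{\infty\}$. For all $x\in\Omega$ and $\ell\in\real$, the sets $\{y:\alpha(x,y)=\ell\}$ and $\{y:\beta(x,y)=\ell\}$ are null.
\item[(iv)] $\Lambda_i:\Omega\times X\to[0,1]$ is measurable in $x$, and uniformly continuous in $\chi$ for the $L^1(Y)$ metric, with a modulus independent of $x$.
\item[(v)] The dry end is either \emph{degenerate}, that is,
$$
\inf_{\mathcal X_{\ge\ell}}\Lambda_1>0\ \text{ for all }\ell>a,\qquad \lim_{\ell\searrow a}\ \sup_{\mathcal X_{\le\ell}}\Lambda_1=0,
$$
or \emph{regular}, that is, $a=-\infty$, $\alpha^-\in L^1(\Omega\times Y)$, and $\inf\Lambda_1>0$.
\item[(vi)] The wet end is either \emph{degenerate}, that is, $N=2$ and
$$
\inf_{\mathcal X_{\le\ell}}\Lambda_2>0\ \text{ for all }\ell<b,\qquad \lim_{\ell\nearrow b}\ \sup_{\mathcal X_{\ge\ell}}\Lambda_2=0,
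$$
or \emph{regular}, that is, $b=\infty$, the functions $\alpha^+$ and $\beta^+1_{\{\beta<\infty\}}$ are integrable, and either $N=1$ or $\inf\Lambda_2>0$.
\item[(vii)] The $p_i^*$ are Lipschitz continuous on $\overline{\Omega_T}$, and $a<u^*<b$ there.
\item[(viii)] $u^0\in L^1(\Omega)$ and $a\le u^0\le b$. The function $\chi^0:\Omega\times Y\to\{0,1\}$ is measurable, and $\chi^0(x,y)$ is compatible with $u^0(x)$. We put $s^0=\iy\chi^0\dd y$.
\end{itemize}
\end{hypothesis}

To illustrate (v) and (vi), let the thresholds be finite and independent of $x$. Let $\Lambda_i=k_i(s)$ with continuous functions $k_i$, where $k_1$ vanishes only at $0$ and $k_2$ only at $1$. Compatibility with $\ell$ implies $|\{\beta<\ell\}|\le s\le|\{\alpha\le\ell\}|$. Both ends are therefore degenerate in the above sense if
$$
a=\operatorname*{ess\,inf}\alpha=\operatorname*{ess\,inf}\beta,\qquad b=\operatorname*{ess\,sup}\alpha=\operatorname*{ess\,sup}\beta,
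$$
that is, if the main loop is closed. This is so for van Genuchten curves, with $a=-\infty$ and $b=0$. Trapping pores with $\alpha\in(a,b)$ can be added if one takes $\Lambda_2=k_2(s+s_{\rm tr})$, where $s_{\rm tr}=\int_{\{\beta=\infty\}}(1-\chi)\dd y$ is the trapped saturation. The play-type law of \cite{bh} corresponds to continuous strictly increasing functions $\alpha(y)<\beta(y)$ and $\chi^0=1_{\{y<s^0\}}$. Then $\chi=1_{\{y<s\}}$ at all times, and $u=\alpha(s)$ and $u=\beta(s)$ are the drainage and imbibition curves.

The pressure of a fluid is not controlled where its mobility vanishes, so the weak formulation uses truncations. If the dry end is degenerate, we fix a strictly decreasing real sequence $a_m\to a$; otherwise we put $a_m=-\infty$. Likewise, $b_m$ increases strictly to $b$ if the wet end is degenerate, and $b_m=\infty$ otherwise. We may assume that $a_1<u^*<b_1$. Let $Q_m$ be the projection onto $[a_m,b_m]$, and set $\Psi_m=\Psi_{Q_m}$ and
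\begin{equation}\label{trunc}
p_1^m=\max\{p_1,\,p_2+a_m\},\qquad p_2^m=\max\{p_2,\,p_1-b_m\},\qquad\text{so that }\ p_1^m-p_2^m=Q_m(u).
\end{equation}
By (v) and (vi), the functions $Q_m(\alpha)$ and $Q_m(\beta)1_{\{\beta<\infty\}}$ are integrable. Moreover, there are $c_m>0$ and $\ve_m\searrow0$ such that every memory compatible with $\ell$ satisfies
\begin{equation}\label{mob}
\begin{aligned}
&\Lambda_1\ge c_m\ \text{ if }\ell\ge a_m,&\qquad&\Lambda_1\le\ve_m\ \text{ if }\ell<a_m,\\
&\Lambda_2\ge c_m\ \text{ if }\ell\le b_m,&&\Lambda_2\le\ve_m\ \text{ if }\ell>b_m\qquad(N=2).
\end{aligned}
\end{equation}

\begin{definition}\label{d1}
A \emph{weak solution} consists of measurable functions $p_i:\Omega_T\to[-\infty,\infty)$, $\chi:\Omega\times Y\times(0,T)\to\{0,1\}$, and $\xi_i\in L^2(\Omega_T;\real^d)$ with the following properties.
\begin{itemize}
\item[(S1)] Almost everywhere, $\max\{p_1,p_2\}$ is finite and $u=p_1-p_2\in[a,b]$. For every $m$, we have $p_i^m-p_i^*\in L^2(0,T;V)$, and $p_1^m\le p_1^*$ on $\Gamma_S$.
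\item[(S2)] $\chi(x,y,\cdot)=\rel[u(x,\cdot),\chi^0(x,y)]$ for a.\,e.\ $(x,y)$.
\item[(S3)] With $\lambda_i$ from \eqref{e2}, the identity $\xi_i=-\lambda_iK(\nabla p_i^m-g_i)$ holds for every $m$, a.\,e.\ on $\{u>a_m\}$ if $i=1$ and a.\,e.\ on $\{u<b_m\}$ if $i=2$. On the remaining sets $\{u=a\}$ and $\{u=b\}$, respectively, $\lambda_i$ and $\xi_i$ vanish.
\item[(S4)] The saturation $s$ has a representative that is weakly-star continuous from $[0,T]$ to $L^\infty(\Omega)$, with $s(0)=s^0$. For $0\le t_1\le t_2\le T$ and all $\eta\in V$ with $\eta\le0$ on $\Gamma_S$,
\begin{equation}\label{mass}
\sigma_i\io\phi\big(s(t_2)-s(t_1)\big)\eta\dd x\ge\int_{t_1}^{t_2}\!\!\io\xi_i\cdot\nabla\eta\dd x\dd t.
\end{equation}
\item[(S5)] For a.\,e.\ $t\in(0,T)$,
\begin{equation}\label{ener}
\io\iy\phi\,\mathcal A(t)\dd y\dd x+\sum_i\int_{\Omega_t}\Big(\frac{K^{-1}\xi_i\cdot\xi_i}{\lambda_i}+\xi_i\cdot(\nabla p_i^*-g_i)\Big)\le B(t).
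\end{equation}
\end{itemize}
In \eqref{ener} we put $0/0=0$ and
$$
\mathcal A(t)=\alpha(\chi(t)-\chi^0)+(\beta-\alpha)J(t),\qquad
B(t)=\io\phi\big(u^*(t)s(t)-u^*(0)s^0\big)\dd x-\int_{\Omega_t}\phi u_t^*s.
$$
Here $J(t)$ is the number of upward jumps of $\chi$ in $[0,t)$. The term containing it is absent for reversible and for trapping pores.
\end{definition}

The quantity $\mathcal A$ is the work done on a pore. By subadditivity and \eqref{def}, it is bounded from below by $-|u^0|$. If $\eta=0$ on $\Gamma_S$, and in particular if $N=2$, then \eqref{mass} is an equality. On a seepage face, (S1), (S4), and (S5) express the three conditions in \eqref{b2}, in the spirit of \cite{alv}.

\begin{theorem}\label{t1}
Under Hypothesis~\ref{h1}, Problem \eqref{e1}--\eqref{e3}, \eqref{b1}--\eqref{b2} has a weak solution on $[0,T]$.
\end{theorem}

\begin{theorem}\label{t2}
The solution constructed in Theorem~\ref{t1} has the following properties.
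\begin{itemize}
\item[{\rm (i)}] If $\alpha<\beta$ a.\,e., then for a.\,e.\ $x$ the map $t\mapsto\chi(x,\cdot,t)$ is continuous from $[0,T]$ to $L^1(Y)$. In particular, $s(x,\cdot)\in C[0,T]$.
\item[{\rm (ii)}] Let $I\subset\real$ be a compact interval such that $|\{y:\ell<\alpha<\beta<\ell'\}|>0$ for all $x$ and all $\ell<\ell'$ in $I$. Then for a.\,e.\ $x$, the projection of $u(x,\cdot)$ onto $I$ has a representative in $C[0,T]$, whose initial value is the projection of $u^0(x)$.
\item[{\rm (iii)}] If $N=1$, $a=-\infty$, and $u^0\in L^\infty(\Omega)$, then $u\in L^\infty(\Omega_T)\cap L^2(0,T;W^{1,2}(\Omega))$.
\end{itemize}
\end{theorem}

Thus, for a positive Preisach density, the hysteresis law holds in its classical form for continuous inputs.

\section{Cut-off system}\label{cut}

A single parameter $R\in\nat$ serves to cut off the mobilities, to penalize the constraint on $\Gamma_S$, and to define the time step $h=T/R$. Let $p_i^{*j}$ and $u^{*j}$ be the time averages of $p_i^*$ and $u^*$ over $((j-1)h,jh)$. The superscript $j$ always denotes a time step. For $j=1,\dots,R$, we look for $p_i^j\in p_i^{*j}+V$ such that
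\begin{equation}\label{c1}
\io\Big(\sigma_i\phi\,\frac{s^j-s^{j-1}}{h}\,\eta-\xi_i^j\cdot\nabla\eta\Big)\dd x+R\int_{\Gamma_S}(p_1^j-p_1^{*j})^+\eta\dd S=0\qquad\forall\eta\in V,
\end{equation}
where
\begin{equation}\label{c2}
\begin{gathered}
u^j=p_1^j-p_2^j,\qquad\chi^j=r(u^j,\chi^{j-1}),\qquad s^j=\iy\chi^j\dd y,\\
\lambda_i^j=\max\{\Lambda_i(x,\chi^j),1/R\},\qquad\xi_i^j=-\lambda_i^jK(\nabla p_i^j-g_i).
\end{gathered}
\end{equation}

\begin{proposition}\label{p1}
System \eqref{c1}--\eqref{c2} has a solution for every $R\in\nat$.
\end{proposition}

\begin{proof}
Let $\chi^{j-1}$ be known. Given $\tilde u\in L^2(\Omega)$, compute $s^j$ and $\lambda_i^j$ from $r(\tilde u,\chi^{j-1})$. With these coefficients frozen, each equation \eqref{c1} is the Euler equation of a strictly convex coercive functional, and has a unique solution $p_i$. Since $|s^j-s^{j-1}|\le1$ and $1/R\le\lambda_i^j\le1$, these solutions are bounded in $W^{1,2}(\Omega)$ independently of $\tilde u$.

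By Hypothesis~\ref{h1}\,(iii), the map $\ell\mapsto r(\ell,\chi^{j-1}(x,\cdot))$ is continuous with values in $L^1(Y)$. Hence, if $\tilde u_n\to\tilde u$ a.\,e., the frozen coefficients converge a.\,e. By uniqueness, the solutions then converge weakly in $W^{1,2}(\Omega)$. The map $\tilde u\mapsto p_1-p_2$ is therefore continuous in $L^2(\Omega)$ and has relatively compact range. Schauder's theorem gives a fixed point.
\end{proof}

A subscript $R$ indicates the piecewise constant interpolant that takes the $j$-th value on $((j-1)h,jh]$. For $t\le0$ we put $\chi_R=\chi^0$, $s_R=s^0$, and $u_R=u^0$. The functions $p_{i,R}^m$ are obtained from $p_{1,R},p_{2,R}$ by \eqref{trunc}. We also write
$$
\bar t=h\lceil t/h\rceil,\qquad \dt z(t)=z(t+\tau)-z(t),\qquad |\zeta|_K^2=K\zeta\cdot\zeta,\qquad \pi_R=(p_{1,R}-p_{1,R}^*)^+.
$$

\section{Estimates independent of $R$}\label{apr}

Constants $C$ depend only on the data. Constants $C_m$ may in addition depend on $m$.

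\subsection{Energy estimate}

For a nondecreasing Lipschitz function $f$ we set
$$
W_R^f(t)=\sum_{j=1}^{\bar t/h}\io\phi f(u^j)(s^j-s^{j-1})\dd x\quad\text{for }t>0,\qquad W_R^f(t)=0\quad\text{for }t\le0,
$$
and we write $W_R$ when $f$ is the identity. Lemma~\ref{l1} with $k=0$ gives
\begin{equation}\label{a1}
W_R^f(t)\ge-\io\phi|f(u^0)|\dd x.
\end{equation}
The function $\mathrm{id}-Q_m$ is nondecreasing. Applying \eqref{a1} to it, we find
\begin{equation}\label{a2}
W_R^{Q_m}(t)\le W_R(t)+\gamma_m,\qquad\gamma_m:=\io\phi|u^0-Q_m(u^0)|\dd x,
\end{equation}
and $\gamma_m\to0$ by dominated convergence.

We test \eqref{c1} by $h(p_i^j-p_i^{*j})$ and sum over $i$ and $j$. With the Darcy dissipation $e_R=\sum_i\lambda_{i,R}|\nabla p_{i,R}-g_i|_K^2$, the result is
\begin{equation}\label{a3}
W_R(t)+\int_{\Omega_{\bar t}}e_R+R\int_0^{\bar t}\!\!\int_{\Gamma_S}\pi_R^2=B_R(t)-\sum_i\int_{\Omega_{\bar t}}\xi_{i,R}\cdot(\nabla p_{i,R}^*-g_i),
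\end{equation}
where $B_R(t)=\sum_{j\le\bar t/h}\io\phi u^{*j}(s^j-s^{j-1})\dd x$. Summation by parts shows that $|B_R|\le C$, and we have $|\xi_{i,R}|^2\le C\lambda_{i,R}e_R\le Ce_R$. From \eqref{a1} and Young's inequality we conclude that
\begin{equation}\label{a4}
\sup_t|W_R(t)|+\int_{\Omega_T}\Big(e_R+\sum_i|\xi_{i,R}|^2\Big)+R\int_0^T\!\!\int_{\Gamma_S}\pi_R^2\le C.
\end{equation}

\subsection{Estimates for the truncated pressures}

On $\{u_R\ge a_m\}$ we have $\nabla p_{1,R}^m=\nabla p_{1,R}$ and $\lambda_{1,R}\ge c_m$, by \eqref{mob}. On $\{u_R<a_m\}$ we have $\nabla p_{1,R}^m=\nabla p_{2,R}$ and $\lambda_{1,R}\le\ve_m+1/R$. On the latter set, $|\nabla p_{2,R}|^2\le C(1+e_R)$. Indeed, either $N=1$ and $p_{2,R}=0$, or $N=2$ and $\lambda_{2,R}\ge c_1$ because $u_R\le b_1$. The symmetric statements hold for $p_{2,R}^m$. Consequently, $|\nabla p_{i,R}^m|^2\le C_m(1+e_R)$, and
\begin{equation}\label{a5}
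\sum_i\lambda_{i,R}|\nabla p_{i,R}^m-g_i|_K^2\le e_R+C\Big(\ve_m+\frac1R\Big)(1+e_R)
\end{equation}
with $C$ independent of $m$. Put $v_{i,R}^m=p_{i,R}^m-p_{i,R}^*$. Since $a_1<u^*<b_1$, these functions vanish on $\Gamma_D$, and we obtain
\begin{equation}\label{a6}
\|v_{i,R}^m\|_{L^2(0,T;V)}\le C_m,\qquad v_{1,R}^m\le\pi_R\ \text{ on }\Gamma_S,\qquad Q_m(u_R)=u_R^*+\sum_i\sigma_iv_{i,R}^m.
\end{equation}

\subsection{Time translations of the memory}

Let $0<\tau<T$. By \eqref{key}, the integral $\io\iy\phi\,\Psi_m(\dt\chi_R(t))$ does not exceed $\dt W_R^{Q_m}(t)$. Integrating in $t$ and using \eqref{a2}, we get
\begin{equation}\label{a7}
\int_{-\tau}^{T-\tau}\!\!\io\iy\phi\,\Psi_m(\dt\chi_R)\le\int_{T-\tau}^T\big(W_R(t)+\gamma_m\big)\dd t\le C\tau.
\end{equation}
Next, we claim that
\begin{equation}\label{a8}
-\int_{-\tau}^{T-\tau}\!\!\io\phi\,Q_m(u_R)\,\dt s_R\le C_m(\tau+h).
\end{equation}
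The interval $(-\tau,0)$ contributes at most $C_m\tau$. On $(0,T-\tau)$ we decompose $Q_m(u_R)$ as in \eqref{a6}. The term with $u_R^*$ contributes at most $C(\tau+h)$, as we see by moving the translation onto $u_R^*$. For the other terms, \eqref{c1} and \eqref{a6} yield
$$
-\sigma_i\io\phi\,\dt s_R(t)\,v_{i,R}^m(t)\le\int_{\bar t}^{\overline{t+\tau}}\Big(\io|\xi_{i,R}(t')||\nabla v_{i,R}^m(t)|+R\int_{\Gamma_S}\pi_R(t')\pi_R(t)\Big)\dd t'.
$$
Here $0\le t'-t\le\tau+h$. Thus \eqref{a8} follows from Young's inequality, \eqref{a4}, and \eqref{a6}.

We add \eqref{a7} and \eqref{a8}. By \eqref{def}, the sum gives
\begin{equation}\label{a9}
\int_0^{T-\tau}\!\!\io\iy\Big(|Q_m(\beta)-Q_m(u_R)|(\dt\chi_R)^++|Q_m(u_R)-Q_m(\alpha)|(\dt\chi_R)^-\Big)\le C_m(\tau+h).
\end{equation}
Let $G_m\subset\Omega\times Y$ be the set where all finite thresholds lie in $(a_m,b_m)$. These sets increase to $\Omega\times Y$. For $\varrho>0$ put
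$$
\omega(x,\varrho)=\sup_{\ell\in\real}\big|\{y:|\alpha-\ell|<\varrho\ \text{ or }\ |\beta-\ell|<\varrho\}\big|.
$$
By Hypothesis~\ref{h1}\,(iii), the distribution functions of the thresholds are uniformly continuous on $\real$. Hence $\omega(x,\varrho)\to0$ as $\varrho\to0$ for every $x$. We use \eqref{a9} for those pores in $G_m$ whose thresholds have distance at least $\varrho$ from $Q_m(u_R)$, and $|\dt\chi_R|\le1$ for the others. This gives
$$
\int_0^{T-\tau}\!\!\io\iy|\dt\chi_R|\le\frac{C_m(\tau+h)}{\varrho}+T\io\omega(x,\varrho)\dd x+T\,|(\Omega\times Y)\setminus G_m|.
$$
Choosing first $m$ and then $\varrho$, we see that the left-hand side tends to zero as $\tau+h\to0$. By Hypothesis~\ref{h1}\,(iv), the same is true of the translations of $\lambda_{i,R}$.

For fixed $t\in(0,T]$ and $\nu\in\nat$, let $M_\nu$ be the operator that replaces a function by its time averages over $\nu$ equal subintervals of $(0,t)$. In the $L^1$ norms over this time interval, we have $\|z-M_\nu z\|_1\le2\sup_{\tau\le t/\nu}\|\dt z\|_1$. Therefore
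\begin{equation}\label{slow}
\lim_{\nu\to\infty}\limsup_{R\to\infty}\big(\|\chi_R-M_\nu\chi_R\|_1+\|\lambda_{i,R}-M_\nu\lambda_{i,R}\|_1\big)=0.
\end{equation}
Oscillations of $\chi_R$ and $\lambda_{i,R}$ in space have not been excluded at this stage.

\section{Proof of Theorem \ref{t1}}\label{proo}

\subsection{Weak limits}

By \eqref{a4}, \eqref{a6}, and a diagonal argument, there is a subsequence such that, for all $m$,
\begin{align*}
\chi_R&\to\chi&&\text{weakly-star in }L^\infty(\Omega\times Y\times(0,T)),\\
\xi_{i,R}&\to\xi_i&&\text{weakly in }L^2(\Omega_T;\real^d),\\
p_{i,R}^m&\to q_i^m,\quad Q_m(u_R)\to w^m:=q_1^m-q_2^m&&\text{weakly in }L^2(0,T;W^{1,2}(\Omega)),
\end{align*}
where $q_2^m=0$ if $N=1$. So far, we only know that $0\le\chi\le1$, and that $\chi$ is nonincreasing in time in the trapping pores. We have $q_i^m-p_i^*\in L^2(0,T;V)$, and $q_1^m\le p_1^*$ on $\Gamma_S$ because $\pi_R\to0$ there. For $t\le0$ we put $\chi=\chi^0$ and $w^m=Q_m(u^0)$.

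For $\eta\in C_c^\infty(\Omega)$, \eqref{c1} and \eqref{a4} show that
$$
\Big|\io\phi\,(s_R(t_2)-s_R(t_1))\eta\dd x\Big|\le C\|\nabla\eta\|_{L^2(\Omega)}(|t_2-t_1|+h)^{1/2}.
$$
By the Arzel\`a--Ascoli argument, $s_R(t)\to s(t)$ weakly-star for every $t\in[0,T]$, where $s$ is a weakly-star continuous representative of $\iy\chi\dd y$ with $s(0)=s^0$. The boundary term in \eqref{c1} is nonpositive if $\eta\le0$ on $\Gamma_S$, so we obtain (S4). Furthermore, $\nabla p_{i,R}^*$ and the difference quotients of $u^{*j}$ converge strongly in $L^2$ to $\nabla p_i^*$ and $u_t^*$. Summation by parts thus gives $B_R(t)\to B(t)$ for every $t$.

We next show that $\chi_RQ_m(u_R)\to\chi w^m$ weakly in $L^2$. Let $\psi(x,y)$ and $\zeta(t)$ be bounded, and put $z_R=\zeta Q_m(u_R)$. With $M_\nu$ taken on $(0,T)$, we have
$$
\int\psi\chi_Rz_R=\int\psi(\chi_R-M_\nu\chi_R)z_R+\int\psi\chi_RM_\nu z_R.
$$
For fixed $\nu$, Rellich's theorem gives $M_\nu z_R\to M_\nu(\zeta w^m)$ strongly in $L^2$. The first integral on the right is small for large $\nu$ and $R$, by \eqref{slow} and $0\le\chi_R\le1$. Letting $R\to\infty$ and then $\nu\to\infty$ proves the assertion.

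The pair $(\chi_R,f(u_R))$ satisfies \eqref{conf} for every nondecreasing $f$. The functions $Q_m$ and $Q_k-Q_m$, $k>m$, are nondecreasing. Passing to the weak limit, we conclude that
\begin{equation}\label{conf2}
\eqref{conf}\text{ holds a.\,e.\ for }\chi\text{ with }(f,w)=(Q_m,w^m)\text{ and with }(f,w)=(Q_k-Q_m,w^k-w^m).
\end{equation}

\subsection{The Darcy dissipation}

We need the following two known results.
\begin{itemize}
\item \emph{Biting lemma} \cite{bc}. A bounded sequence $F_n$ in $L^1$ of a finite measure space has a subsequence for which there are sets $E_n$, with $|E_n|\to0$, such that $F_n(1-1_{E_n})$ is equiintegrable.
\item \emph{Decomposition lemma} \cite[Lemma 1.2]{fmp}. A bounded sequence $v_n$ in $W^{1,2}(\Omega)$ has a subsequence for which there are $z_n\in W^{1,2}(\Omega)$ such that $|\nabla z_n|^2$ is equiintegrable and $|\{z_n\ne v_n\text{ or }\nabla z_n\ne\nabla v_n\}|\to0$.
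\end{itemize}
By Poincar\'e's inequality, $z_n$ is then bounded in $W^{1,2}(\Omega)$, and $z_n-v_n\to0$ weakly.

\begin{lemma}\label{l2}
Let $\xi_R\to\xi$ weakly in $L^2(\Omega_t;\real^d)$ and $v_R\to v$ weakly in $L^2(0,t;W^{1,2}(\Omega))$. Assume that $\dive\int_I\xi_R\dd t'$ is bounded in $L^2(\Omega)$ for each interval $I\subset(0,t)$. Let $\lambda_R:\Omega_t\to(0,1]$ satisfy $\lim_\nu\limsup_R\|\lambda_R-M_\nu\lambda_R\|_1=0$. Then
\begin{equation}\label{flux}
-2\int_{\Omega_t}\xi\cdot\nabla v\le\liminf_{R\to\infty}\int_{\Omega_t}\Big(\frac{K^{-1}\xi_R\cdot\xi_R}{\lambda_R}+\lambda_R|\nabla v_R|_K^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We pass to a subsequence along which the lower limit is a limit, so that further subsequences can be taken freely. By the biting lemma, there are sets $E_R$ with $|E_R|\to0$ such that $A_R=(1-1_{E_R})\nabla v_R$ has an equiintegrable square. Note that $\nabla v_R-A_R\to0$ in $L^1(\Omega_t)$.

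Fix $\nu$, and apply the decomposition lemma to $M_\nu v_R$ on each of the $\nu$ subintervals. We obtain functions $z_R$ which are constant in time on each subinterval and converge there to $M_\nu v$, weakly in $W^{1,2}(\Omega)$ and strongly in $L^2(\Omega)$. For a subinterval $I$ and $\zeta\in C_c^\infty(\Omega)$, it follows that
$$
\int_I\io\zeta\,\xi_R\cdot\nabla z_R=-\io z_R\,\dive\Big(\zeta\int_I\xi_R\dd t'\Big)\dd x\longrightarrow\int_I\io\zeta\,\xi\cdot\nabla M_\nu v.
$$
Since $|\nabla z_R|^2$ is equiintegrable, so is $\xi_R\cdot\nabla z_R$. The left-hand side therefore converges to the right-hand side also for $\zeta=1$.

The difference $\nabla z_R-M_\nu A_R$ tends to zero in measure. Its square is equiintegrable, because $|M_\nu A_R|^2\le M_\nu(|A_R|^2)$. By Vitali's theorem it tends to zero in $L^2$, and hence
\begin{equation}\label{f1}
\int_{\Omega_t}\xi\cdot\nabla M_\nu v=\lim_{R\to\infty}\int_{\Omega_t}\xi_R\cdot M_\nu A_R.
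\end{equation}
Young's inequality gives $-2\xi_R\cdot M_\nu A_R\le\lambda_R^{-1}K^{-1}\xi_R\cdot\xi_R+\lambda_R|M_\nu A_R|_K^2$. As $K$ does not depend on time, Jensen's inequality and the symmetry of $M_\nu$ yield
$$
\int_{\Omega_t}\lambda_R|M_\nu A_R|_K^2\le\int_{\Omega_t}(M_\nu\lambda_R)|A_R|_K^2\le\int_{\Omega_t}\lambda_R|\nabla v_R|_K^2+\int_{\Omega_t}|M_\nu\lambda_R-\lambda_R|\,|A_R|_K^2.
$$
For every $L>0$, the last integral is at most
$$
L\|M_\nu\lambda_R-\lambda_R\|_1+\sup_R\int_{\{|A_R|_K^2>L\}}|A_R|_K^2.
$$
We insert these bounds in \eqref{f1} and let $R$, $\nu$, and $L$ tend to infinity, in this order. The sequence $A_R$ was chosen before $\nu$, so the error terms vanish and \eqref{flux} follows.
\end{proof}

We apply the lemma to $\xi_{i,R}$, $\lambda_{i,R}$, and $v_R=p_{i,R}^m-g_i\cdot x$. Its hypotheses hold by \eqref{slow} and \eqref{c1}. Indeed, $-\sigma_i\dive\xi_{i,R}$ is $\phi$ times the time derivative of the piecewise linear interpolant of $s^j$, which takes values in $[0,1]$. Summing over $i$ and using \eqref{a4} and \eqref{a5}, we get
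$$
-\sum_i\int_{\Omega_t}\xi_i\cdot(\nabla q_i^m-g_i)\le\liminf_{R\to\infty}\int_{\Omega_t}e_R+C\ve_m.
$$
Together with \eqref{a3}, this shows that for every $t\in(0,T]$,
\begin{equation}\label{upper}
\limsup_{R\to\infty}W_R(t)\le Z_m(t)+C\ve_m,\qquad Z_m(t):=B(t)+\sum_i\int_{\Omega_t}\xi_i\cdot\nabla(q_i^m-p_i^*).
\end{equation}
The function $Z_m$ is continuous on $[0,T]$.

\subsection{The switching defect}

We define
$$
D_m(\tau)=\frac1\tau\int_{-\tau}^{T-\tau}\!\!\io\iy\phi\,\big(\Psi_m(\dt\chi)-w^m\dt\chi\big)\dd y\dd x\dd t.
$$

\begin{proposition}\label{p2}
For every $m$, $D_m(\tau)\to0$ as $\tau\searrow0$.
\end{proposition}

\begin{proof}
Since $\Psi_f$ is linear in $f$, \eqref{conf2} and \eqref{def} imply
\begin{equation}\label{mono}
0\le D_m(\tau)\le D_k(\tau)\qquad\text{for }k>m.
\end{equation}
By \eqref{psi}, the left-hand side of \eqref{a7} is a supremum of linear functionals of $\dt\chi_R$ with integrable coefficients, so it is weakly-star lower semicontinuous. We let $R\to\infty$ in \eqref{a7}, using Fatou's lemma, \eqref{a4}, and \eqref{upper}. Then we let $\tau\to0$ and obtain
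\begin{equation}\label{d1a}
\limsup_{\tau\to0}\frac1\tau\int_{-\tau}^{T-\tau}\!\!\io\iy\phi\,\Psi_k(\dt\chi)\le Z_k(T)+C\ve_k+\gamma_k.
\end{equation}
We now show that
\begin{equation}\label{d2}
\liminf_{\tau\to0}\frac1\tau\int_{-\tau}^{T-\tau}\!\!\io\phi\,w^k\dt s\ge Z_k(T).
\end{equation}
The contribution of $(-\tau,0)$ equals $\frac1\tau\int_0^\tau\io\phi\,Q_k(u^0)(s(t)-s^0)$, which tends to zero by the weak-star continuity of $s$. On $(0,T-\tau)$ we write $w^k=u^*+\sum_i\sigma_i(q_i^k-p_i^*)$. Moving the translation onto $u^*$, we see that the contribution of $u^*$ tends to $B(T)$. For a.\,e.\ $t$, the function $q_i^k(t)-p_i^*(t)$ is admissible in \eqref{mass} on the interval $(t,t+\tau)$. The remaining contribution is therefore at least
$$
\sum_i\int_0^{T-\tau}\!\!\io\Big(\frac1\tau\int_t^{t+\tau}\xi_i\dd t'\Big)\cdot\nabla(q_i^k-p_i^*)(t)\dd x\dd t.
$$
This tends to $Z_k(T)-B(T)$, which proves \eqref{d2}.

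Combining \eqref{mono}, \eqref{d1a}, and \eqref{d2}, we find $\limsup_{\tau\to0}D_m(\tau)\le C\ve_k+\gamma_k$ for all $k>m$. The constant $C$ does not depend on $k$, and we let $k\to\infty$.
\end{proof}

\subsection{Identification of the relays}

By Proposition~\ref{p2} and \eqref{def}, there is a sequence $\tau_n\searrow0$ such that for every $m$ and a.\,e.\ $(x,y)\in G_m$, the functions $\chi=\chi(x,y,\cdot)$ and $w=w^m(x,\cdot)$ satisfy
\begin{equation}\label{r1}
\lim_{n\to\infty}\frac1{\tau_n}\int_{-\tau_n}^{T-\tau_n}\Big(|\beta-w|(\delta_{\tau_n}\chi)^++|w-\alpha|(\delta_{\tau_n}\chi)^-\Big)\dd t=0.
\end{equation}
As before, the term containing $\beta$ is omitted if $\beta=\infty$. For all but countably many values of the thresholds, this property leaves no room for intermediate states.

\begin{lemma}\label{l3}
Let $\alpha<\beta\le\infty$ and $w\in L^1(-1,T)$. Let $\chi:(-1,T]\to[0,1]$ be left-continuous, of bounded variation, equal to $\chi^0\in\{0,1\}$ on $(-1,0]$, and nonincreasing if $\beta=\infty$. Assume that \eqref{r1} holds, and that
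\begin{itemize}
\item[{\rm (a)}] $w\le\beta$ a.\,e.\ on $\{\chi<1\}$, and $w\ge\alpha$ a.\,e.\ on $\{\chi>0\}$;
\item[{\rm (b)}] no finite threshold equals the essential supremum or the essential infimum of $w$ over an interval with rational endpoints.
\end{itemize}
Then $\chi=\rel[w,\chi^0]$ on $[0,T]$.
\end{lemma}

\begin{proof}
We first show that $\chi$ is nonincreasing on each open interval $I$ on which $w\le\beta$ a.\,e. We may assume that $\beta<\infty$ and that $I$ has rational endpoints. By (b), $\beta-w\ge c>0$ a.\,e.\ on $I$. For $0\le\zeta\in C_c^\infty(I)$, \eqref{r1} then gives
$$
-\int\chi\zeta'\dd t=\lim_{n\to\infty}\frac1{\tau_n}\int\zeta\,\delta_{\tau_n}\chi\dd t\le0,
$$
as required. In the same way, $\chi$ is nondecreasing on each open interval on which $w\ge\alpha$ a.\,e. In view of (a), $\chi$ is thus nonincreasing on open intervals where $\chi<1$, and nondecreasing on open intervals where $\chi>0$.

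Suppose that $0<\chi(t_1)<1$ for some $t_1$. By left-continuity, there is a maximal interval $(t_0,t_1)$ on which $0<\chi<1$, and $t_0\ge0$. On this interval, $\chi$ equals a constant $c\in(0,1)$. If $\chi(t_0)=1$, then $\chi>0$ near $t_0$, so $\chi$ is nondecreasing there, which is impossible. If $\chi(t_0)<1$, then $\chi<1$ near $t_0$, so $\chi$ is nonincreasing there and $c\le\chi(t_0)<1$. By left-continuity, this contradicts maximality. Hence $\chi$ takes only the values $0$ and $1$, and (R1) and (R2) follow.

Let $\chi$ jump up at $t$. By (a), $w\le\beta$ a.\,e.\ in a left neighborhood of $t$. If the same were true in a right neighborhood, then $\chi$ would be nonincreasing near $t$. This proves (R3) for upward jumps, and downward jumps are symmetric.
\end{proof}

We check that the lemma applies with $w=w^m(x,\cdot)$ for a.\,e.\ $(x,y)\in G_m$ with $\alpha<\beta$. Condition (a) follows from \eqref{conf2}. For each $x$, condition (b) excludes countably many real values, and hence a null set of $y$ by Hypothesis~\ref{h1}\,(iii). It remains to verify bounded variation, which is clear for trapping pores. For the others, note that $|\int_{-\tau}^{T-\tau}\dt\chi\dd t|\le\tau$. Thus \eqref{psi} and \eqref{d1a} give
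$$
\limsup_{\tau\to0}\int_{G_m\cap\{\beta<\infty\}}(\beta-\alpha)\,\frac1\tau\int_{-\tau}^{T-\tau}|\dt\chi|\dd t\dd y\dd x\le C_m.
$$
By Fatou's lemma, $\liminf_n\tau_n^{-1}\int|\delta_{\tau_n}\chi|\dd t$ is finite for a.\,e.\ such $(x,y)$ with $\alpha<\beta$. Hence $\chi(x,y,\cdot)$ has a left-continuous representative of bounded variation.

For reversible pores in $G_m$, Hypothesis~\ref{h1}\,(iii) shows that $w^m\ne\alpha$ for a.\,e.\ $(x,y,t)$, and \eqref{conf2} gives (R1). Altogether,
\begin{equation}\label{r2}
\chi(x,y,\cdot)=\rel[w^m(x,\cdot),\chi^0(x,y)]\qquad\text{for every $m$ and a.\,e.\ }(x,y)\in G_m.
\end{equation}
In particular, $\chi\in\{0,1\}$ a.\,e. Weak-star convergence now implies
$$
\int|\chi_R-\chi|=\int\big(\chi_R(1-\chi)+\chi(1-\chi_R)\big)\longrightarrow2\int\chi(1-\chi)=0.
$$
Along a further subsequence, $\chi_R\to\chi$ a.\,e., and $\lambda_{i,R}\to\lambda_i:=\Lambda_i(x,\chi)$ a.\,e.\ in $\Omega_T$.

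\subsection{Pressures, Darcy's law, and the energy inequality}

The functions $q_i^m$ are nonincreasing in $m$, and we define $p_i=\lim_mq_i^m$. We repeatedly use the fact that a bounded sequence in $L^2$ which tends to zero a.\,e.\ on a set tends to zero weakly on that set.

At almost every point of $\{\lambda_1>\ve_k\}$, \eqref{mob} shows that $u_R\ge a_k$ for all large $R$. There $p_{1,R}^l=p_{1,R}^k$ for $l\ge k$, and $\xi_{1,R}=-\lambda_{1,R}K(\nabla p_{1,R}^k-g_1)$. The same argument applies to the second phase. Consequently,
\begin{equation}\label{i1}
q_i^k=p_i\quad\text{and}\quad\xi_i=-\lambda_iK(\nabla q_i^k-g_i)\qquad\text{a.\,e.\ on }\{\lambda_i>\ve_k\}.
\end{equation}
Moreover, $\xi_i=0$ a.\,e.\ on $\{\lambda_i=0\}$, because $|\xi_{i,R}|^2\le C\lambda_{i,R}e_R$.

Fix $m$, and choose $k>m$ with $\ve_k<c_{m+1}$. We claim that $\lambda_1\ge c_{m+1}$ a.\,e.\ on $\{w^k\ge a_m\}$. This is clear if the dry end is regular. If it is degenerate, then at almost every point of $\{\lambda_1<c_{m+1}\}$ we eventually have $Q_k(u_R)\le a_{m+1}$. So $w^k\le a_{m+1}<a_m$ there, and the claim follows. Similarly, $\lambda_2\ge c_{m+1}$ on $\{w^k\le b_m\}$ if $N=2$. By \eqref{i1},
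\begin{equation}\label{i2}
q_1^k=p_1\ \text{ on }\{w^k\ge a_m\},\qquad q_2^k=p_2\ \text{ on }\{w^k\le b_m\},
\end{equation}
where the second identity is trivial for $N=1$. These two sets cover $\Omega_T$. Hence $\max\{p_1,p_2\}$ is finite, and $u=p_1-p_2=\lim_lw^l$ lies in $[a,b]$.

On $\{w^k\ge a_m\}$ we have $p_1=q_1^k\ge q_2^k+a_m\ge p_2+a_m$. On the complement we have $p_2+a_m=q_2^k+a_m>q_1^k\ge p_1$. Together with the symmetric statements, this gives
\begin{equation}\label{i3}
p_1^m=\max\{q_1^k,\,q_2^k+a_m\},\qquad p_2^m=\max\{q_2^k,\,q_1^k-b_m\},\qquad Q_m(u)=Q_m(w^k).
\end{equation}
Property (S1) follows from \eqref{i3} and $a_1<u^*<b_1$. For a pore in $G_m$, conditions (R1)--(R3) depend on the input only through its image under $Q_m$. Thus \eqref{i3} and \eqref{r2}, used with $k$ in place of $m$, give (S2).

On $\{u>a_m\}$ we have $w^k>a_m$, hence $\lambda_1>\ve_k$ and $\nabla p_1^m=\nabla q_1^k$. So \eqref{i1} gives Darcy's law there. If the dry end is degenerate, then $u\ge a_l>a$ a.\,e.\ on $\{\lambda_1>\ve_l\}$ for every $l$, since eventually $u_R\ge a_l$ on this set. Thus $\lambda_1$ and $\xi_1$ vanish on $\{u=a\}$. If the dry end is regular, then $p_1=q_1^1$ is finite and $\{u=a\}$ is null. The second phase is symmetric, and (S3) is proved.

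Finally, we let $R\to\infty$ in \eqref{a3}. Every weak $L^2$ limit $F_i$ of $\xi_{i,R}/\sqrt{\lambda_{i,R}}$ satisfies $\sqrt{\lambda_i}F_i=\xi_i$, so that
$$
\sum_i\int_{\Omega_t}\frac{K^{-1}\xi_i\cdot\xi_i}{\lambda_i}\le\liminf_{R\to\infty}\int_{\Omega_t}e_R.
$$
For a.\,e.\ $t$ and a.\,e.\ $(x,y)$, we can choose times $0=t_0<\dots<t_L=t$ at which $\chi_R$ converges to $\chi$, and such that each $[t_{l-1},t_l)$ contains at most one jump. For reversible pores we take $L=1$. For large $R$, the values of $\chi_R$ and $\chi$ at these times coincide, and \eqref{key} yields
$$
-|u^0|\le\mathcal A(t)=\sum_{l=1}^L\Psi_{\rm id}\big(\chi(t_l)-\chi(t_{l-1})\big)\le\sum_{j=1}^{\bar t/h}u^j(\chi^j-\chi^{j-1}).
$$
The last sum is at least $-|u^0|$ for every $R$. Fatou's lemma therefore gives $\io\iy\phi\,\mathcal A(t)\le\liminf_RW_R(t)$. This establishes (S5), and Theorem~\ref{t1} is proved.\qed

\section{Proof of Theorem \ref{t2}}\label{reg}

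Fix $x$ such that \eqref{r1} and (S2) hold for a.\,e.\ $y$ in their respective ranges, and extend $u(x,\cdot)$ by $u^0(x)$ to negative times. Let $t_0\in[0,T)$, and suppose that a pore $(x,y)\in G_m$ with $\alpha<\beta$ jumps up at $t_0$. For small $\tau$, we then have $\dt\chi=1$ on $(t_0-\tau,t_0)$. By \eqref{r1},
$$
\beta(x,y)=\lim_{n\to\infty}\frac1{\tau_n}\int_{t_0-\tau_n}^{t_0}w^m(x,t)\dd t.
$$
The right-hand side does not depend on $y$. By Hypothesis~\ref{h1}\,(iii), such pores form a null set. The same argument applies to downward jumps. Thus, \emph{for every $t_0$, almost every pore with $\alpha<\beta$ is constant near $t_0$.} For $t_0=T$ this holds by (R2). Dominated convergence now gives (i).

To prove (ii), suppose that the projection of $u(x,\cdot)$ onto $I$ has no essential limit at some $t_0\in[0,T]$. Then there are $\ell<\ell'$ in $I$ such that both $\{u<\ell\}$ and $\{u>\ell'\}$ meet every neighborhood of $t_0$ in positive measure. By (R1), almost every pore with $\ell<\alpha<\beta<\ell'$ takes both values in every such neighborhood. These pores have positive measure, which is a contradiction. So the essential limit exists at every point, and it defines the required continuous representative.

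For (iii), choose $L$ such that $|u^0-g_1\cdot x|\le L$ and $|p_1^*-g_1\cdot x|\le L$, and put
$$
f(x,\ell)=(\ell-g_1\cdot x-L)^+-(\ell-g_1\cdot x+L)^-.
$$
We test \eqref{c1} by $\eta^j=f(x,u^j)\in V$ and sum over $j$. The sum of the time terms is nonnegative by Lemma~\ref{l1}, applied for each $x$, since $f(x,u^0)=0$. The boundary terms are nonnegative, because $\eta^j<0$ implies $u^j<p_1^{*j}$. Finally, $-\xi_1^j\cdot\nabla\eta^j=\lambda_1^j|\nabla\eta^j|_K^2$. Hence $\eta^j=0$ for all $j$, and $u_R$ is bounded independently of $R$. For large $m$ we then have $Q_m(u_R)=u_R$, so that $u=w^m$. This function is bounded and belongs to $L^2(0,T;W^{1,2}(\Omega))$.\qed

\end{document}
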